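# Constructible Sets in Expansions of the Real Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider expansions of the real field in which every definable subset of the line is constructible. When the exponential function is not definable, we show that all definable sets are constructible, and that the number of locally closed pieces is bounded in each definable family. This answers a question of Miller for structures without exponentiation. The proof rests on a definable bi-Lipschitz triviality theorem for families of nowhere dense sets. We also construct a structure which satisfies these hypotheses and is not d-minimal.

*Keywords:* constructible set, locally closed set, real field, d-minimality, definable triviality

*MSC:* 03C64, 03C25, 14P10, 54H05

## 1. Introduction

A basic theorem of Knight, Pillay, and Steinhorn [13] says that o-minimality, a condition on the definable subsets of the line in one structure, controls definable sets in every dimension and in every elementarily equivalent structure. In 2005, Miller [15] began a systematic study of weaker conditions on the line for expansions of the real field. One of these asks that each definable subset of $\mathbb R$ be the union of an open set and finitely many discrete sets. When the number of discrete sets is bounded in each definable family, the structure is called *d-minimal*. Examples include the real field with the powers of two [6] or with a fast sequence [11].

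A weaker condition is that each definable subset of $\mathbb R$ be *constructible*, i.e., a finite union of locally closed sets. The question arising from [15] is whether every definable subset of every $\mathbb R^n$ is then constructible. If the hypothesis is imposed on all elementarily equivalent structures, then compactness supplies bounds in families, and the passage to higher dimensions is known (see Pillay [16] and Fornasiero [8]). Without such bounds, Miller showed that each nonempty definable set is locally closed near some point. Recently, Farris and Hieronymi [7] proved that the bound in the definition of d-minimality is automatic over the real field. Since sets definable in a d-minimal expansion of the real field are constructible [8, 15], this settles the question when every nowhere dense definable subset of $\mathbb R$ has finite Cantor–Bendixson rank.

We will see that the answer is positive, with no restriction on the rank, for every expansion of the real field which does not define $\exp$. The main step is to follow the points of a nowhere dense set $A_t$ as the parameter $t$ varies. In the absence of $\exp$, the lengths of the complementary intervals have generically bounded logarithmic derivatives, and so $A_t$ moves by bi-Lipschitz homeomorphisms. Although these are given by an infinite sum, we show that a single first-order formula describes them locally. This allows us to glue representative members of a family into one definable subset of the line, to which the hypothesis applies.

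For this to go beyond [7], there must be such structures which are not d-minimal. Andújar Guerrero [2] remarks that all the examples known to him with constructible definable sets are d-minimal. We construct a countable compact set $E$ of infinite Cantor–Bendixson rank such that $(\mathbb R,+,\cdot,E)$ satisfies our hypotheses. It also yields a negative answer to the corresponding question for expansions of $(\mathbb R,<)$. We do not settle the case of expansions of the real field which define $\exp$ and are not d-minimal.

After recalling how to measure a constructible set (§2), we collect the first consequences of the hypothesis (§3). The triviality theorem is proved in Section 4, and the main theorem in Section 5. We then construct $E$ (§6) and use it to obtain the two examples (§7).

Throughout, "definable" means definable with parameters, and intervals are nonempty and open unless stated otherwise.

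## 2. Constructible Sets

In this section, we recall a measure of constructibility which goes back to Hausdorff's residues. For related accounts, see Allouche [1] and Dougherty/Miller [5].

Suppose $Y$ is a subset of a space $X$. For closed $F\subseteq X$, let
$$\Phi_Y(F)=\operatorname{cl}\bigl(\operatorname{cl}(F\cap Y)\setminus Y\bigr).$$
This operator is monotone, and $\Phi_Y(F)\subseteq F$. The *depth* $d_X(Y)$ is the least $k$ such that $\Phi_Y^k(X)=\emptyset$, or $\infty$ if there is none.

**Lemma 2.1.** *Suppose $Y\subseteq X$.*

(a) *If $g\colon X'\to X$ is continuous, then $d_{X'}(g^{-1}Y)\le d_X(Y)$, with equality when $g$ is a closed surjection.*

(b) *$Y$ is constructible if and only if its depth is finite.*

(c) *If $Z$ is closed and $\Phi_Y^k(X)\subseteq Z$, then $d_X(Y)\le k+d_Z(Y\cap Z)$.*

*Proof.* For $S\subseteq X'$, we have $g(S\cap g^{-1}Y)=g(S)\cap Y$, $g(S\setminus g^{-1}Y)=g(S)\setminus Y$, and $g(\operatorname{cl}S)\subseteq\operatorname{cl}g(S)$. The last inclusion is an equality if $g$ is closed. Thus, $g(\Phi^k_{g^{-1}Y}(X'))\subseteq\Phi_Y^k(X)$, with equality for a closed surjection, and this gives (a).

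For (b), the set $Y\cap(F\setminus\Phi_Y(F))=\operatorname{cl}(F\cap Y)\setminus\Phi_Y(F)$ is locally closed, and so a set of depth $k$ is a union of $k$ locally closed sets. Conversely, a constructible set is the inverse image of a subset of a finite power of the Sierpinski space under a continuous map. In a finite $T_0$-space, each nonempty closed $F$ has a relatively open point, and that point is not in $\Phi_Y(F)$. Hence, every subset of such a space has finite depth, and (a) applies.

Finally, (c) follows from monotonicity, since $\Phi_Y$ and $\Phi_{Y\cap Z}$ agree on closed subsets of $Z$. ∎

Note that, for each fixed $k$, having depth at most $k$ is a first-order property of the members of a definable family.

## 3. Constructibility on the Line

An expansion of $(\mathbb R,<)$ will be called *constructible on the line* if its definable subsets of $\mathbb R$ are constructible, and *constructible* (as in [8]) if all its definable sets are. In this section and the next two, $\mathfrak R$ is an expansion of the real field which is constructible on the line.

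The boundary of a constructible set is nowhere dense. Thus, a definable subset of $\mathbb R$ which is dense in an interval contains a subinterval, and a meager one is nowhere dense. We use these facts without further mention. The next lemma is essentially known [8, 15], but we include the short proof.

**Lemma 3.1.**

(a) *Every definable family of nonempty subsets of $\mathbb R$ has a definable choice function.*

(b) *A definable real function on an interval is $C^p$ on a dense open set, for each finite $p$.*

(c) *If $T\subseteq\mathbb R$ is definable and nowhere dense, and $(A_t)_{t\in T}$ is a definable family of nowhere dense subsets of $\mathbb R$, then $\bigcup_{t\in T}A_t$ is nowhere dense.*

*Proof.* (a) If $Y$ is nonempty and constructible, then $\operatorname{cl}Y\setminus\Phi_Y(\mathbb R)$ is a subset of $Y$, and it is nonempty since $Y$ has finite depth. It is the increasing union of the compact sets
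$$K_r=\{x\in\operatorname{cl}Y\mid |x|\le r,\ \operatorname{dist}(x,\Phi_Y(\mathbb R))\ge 1/r\}\qquad(r>0).$$
Choose $\min K_{r_0+1}$, where $r_0=\inf\{r\mid K_r\ne\emptyset\}$.

(b) Outside the boundaries of the sets $\{f<q\}$, for $q$ rational, $f$ is continuous. Its points of continuity are therefore dense, and so each interval has a subinterval on which $f$ is continuous. There is a smaller one on which $f$ is monotone. Otherwise, the local extrema would be dense, and hence would fill an interval. Since $f$ takes only countably many values at local extrema, it would be constant there, a contradiction. By Lebesgue's theorem, $f$ is then differentiable on a dense subset of an interval, and hence on a subinterval. Now repeat the argument with $f'$.

(c) Otherwise, the union contains an interval $J$. By (a), there is a definable $g\colon J\to T$ with $x\in A_{g(x)}$. On some subinterval, $g$ is continuous, and hence constant. Then one of the sets $A_t$ has interior. ∎

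As in [9], we will use the set of difference quotients
$$Q(C)=\Bigl\{\frac{a-b}{a'-b'}\Bigm| a,b,a',b'\in C,\ a'\ne b'\Bigr\}.$$

**Corollary 3.2.** *If $C\subseteq\mathbb R$ is definable and nowhere dense, then so are $C-C$ and $Q(C)$, and $C$ has measure zero. If $(C_a)$ is a definable family of compact nowhere dense subsets of $\mathbb R$, then there is a definable family of homeomorphisms from $C_a\times C_a$ onto compact nowhere dense subsets of $\mathbb R$.*

*Proof.* Lemma 3.1(c) shows that $C-C$, $Q(C)$, and each $C+cC$ are nowhere dense. Applying this to $\operatorname{cl}C$, we see that $\operatorname{cl}C$ is null, by Steinhaus' theorem. For the last statement, choose $c\notin Q(C_a)$ definably in $a$. Then $(x,y)\mapsto x+cy$ is injective on $C_a\times C_a$. ∎

The following lemma is the only place where $\exp$ enters the proof of the main theorem. The idea of obtaining $\exp$ as a limit of ratios comes from Miller's growth dichotomy for o-minimal structures [14].

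**Lemma 3.3.** *Suppose $D\subseteq(0,1)$ is definable and nowhere dense with $\inf D=0$, and $(g_r)_{r\in D}$ is a definable family of positive functions on an interval $I$. If, for each $r$, there is a dense set of points at which $g_r$ is differentiable and $|g_r'|\ge g_r/r$, then $\exp$ is definable.*

*Proof.* Let $\theta_r=g_r/g_r'$. By Lemma 3.1(b), there is a dense open set on which $g_r$ is $C^3$, $\theta_r$ is defined, $|\theta_r|\le r$, and the sign ($+$, $-$, or $0$) of $\theta_r''$ is locally constant. The largest such open set is definable uniformly in $r$. By Lemma 3.1(c), some interval $(t_0-2\varepsilon,t_0+2\varepsilon)$ is contained in all of them.

On this interval, $\theta_r'$ is monotone and $|\theta_r|\le r$. It follows that $|\theta_r'(t)|\le 2r/\varepsilon$ whenever $|t-t_0|\le\varepsilon$. Put $w_r=\theta_r(t_0)$, and fix $u\in\mathbb R$. For small $r$,
$$\log\frac{g_r(t_0+uw_r)}{g_r(t_0)}=\int_0^u\frac{w_r\,dv}{\theta_r(t_0+vw_r)},\qquad \Bigl|\frac{\theta_r(t_0+vw_r)}{w_r}-1\Bigr|\le\frac{2r|v|}{\varepsilon}.$$
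Therefore, $e^u$ is the limit of $g_r(t_0+uw_r)/g_r(t_0)$ as $r\to0$ in $D$, and this is a first-order definition. ∎

## 4. Definable Triviality

Throughout this section, we assume that $\mathfrak R$ does not define $\exp$, and that $(A_t)_{0<t<1}$ is a definable family of compact nowhere dense sets with $\{0,1\}\subseteq A_t\subseteq[0,1]$.

A *gap* of $A_t$ is a component of $[0,1]\setminus A_t$. Let $\ell(t,y)$ be the length of the gap containing $y$, or $0$ if $y\in A_t$. We say that $t$ is *regular* if

1. $s\mapsto\operatorname{dist}(y,A_s)$ is continuous at $t$, for all $y\in[0,1]$, and
2. $s\mapsto\ell(s,y)$ is differentiable at $t$, for all $y\in[0,1]\setminus A_t$.

Applying the first condition to a midpoint, we see that a closed interval contained in a gap of $A_t$ is also contained in a gap of $A_s$, for $s$ near $t$. For regular $t$, let
$$\kappa(t)=\sup_{y\in[0,1]\setminus A_t}\frac{|\partial_t\ell(t,y)|}{\ell(t,y)}\in[0,\infty].$$

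**Lemma 4.1.** *Every subinterval of $(0,1)$ contains an interval of regular points on which $\kappa$ is bounded.*

*Proof.* For $t$ outside a meager set, the functions $\operatorname{dist}(q,A_s)$ and $\ell(s,q)$ of $s$ are differentiable at $t$, for all rational $q\in[0,1]$. Such a $t$ satisfies the first condition, since distance is 1-Lipschitz in $y$. It satisfies the second, since $\ell(s,y)=\ell(s,q)$ for $s$ near $t$, whenever $q$ and $y$ are in the same gap of $A_t$. Thus, the points which are not regular form a nowhere dense set.

By Lemma 3.1(b), it remains to rule out an interval $I$ of regular points on which $\kappa=\infty$. In that case, some $A_t$ has an accumulation point $a$, and we let $D=\{|x-a|\mid x\in A_t\}\cap(0,1)$. For $r\in D$ and $t\in I$, definably choose $y=y_r(t)$ in a gap of $A_t$ such that $|\partial_t\ell(t,y)|\ge\ell(t,y)/r$, and put $g_r(t)=\ell(t,y_r(t))$. If $y_r$ is continuous at $t$, then $g_r(s)=\ell(s,y_r(t))$ for $s$ near $t$, and so $|g_r'(t)|\ge g_r(t)/r$. Such $t$ are dense. By Lemma 3.3, $\exp$ is definable, a contradiction. ∎

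**Proposition 4.2.** *Suppose $I$ is an interval of regular points on which $\kappa\le M$. Then there are increasing homeomorphisms $h_{t,s}$ of $[0,1]$, for $t,s\in I$, such that $h_{t,s}(A_t)=A_s$, $h_{s,s'}\circ h_{t,s}=h_{t,s'}$, and*
$$e^{-M|s-t|}\le\frac{h_{t,s}(z)-h_{t,s}(x)}{z-x}\le e^{M|s-t|}\qquad(x\ne z).$$

*Proof.* By a *continuation*, we mean a choice of a gap $G(s)$ of $A_s$, for $s$ in a subinterval of $I$, whose endpoints are continuous in $s$. Two continuations which agree at one point agree on their common domain, since gaps which overlap are equal. Also, the length $|G(s)|$ locally has the form $\ell(s,y)$, and so $\log|G(s)|$ is $M$-Lipschitz.

Every gap has a local continuation. Indeed, take a point $y$ in it, and let $G(s)$ be the gap containing $y$, on an interval where $y\notin A_s$. Suppose $G(s_0)=(a,b)$ and $\varepsilon$ is small. For $s$ near $s_0$, the set $A_s$ misses $[a+\varepsilon,b-\varepsilon]$ and has points within $\varepsilon$ of both $a$ and $b$. Hence, the endpoints are continuous at $s_0$.

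A maximal continuation is defined on all of $I$. For, suppose its domain has an endpoint $s_0\in I$. The lengths $|G(s)|$ are bounded away from $0$ near $s_0$. Take $s_j\to s_0$ such that the midpoints of $G(s_j)$ converge to a point $y$. Then $y\notin A_{s_0}$, by regularity, and $y\in G(s_j)$ for large $j$. The local continuation determined by $y$ now extends $G$ past $s_0$.

Thus, $G(t)\mapsto G(s)$ is a bijection from the gaps of $A_t$ to those of $A_s$. It preserves order, since distinct continuations never meet. Let $h_{t,s}(z)$ be the integral over $[0,z]$ of the function with value $|G(s)|/|G(t)|$ on each $G(t)$. Since $A_t$ is null, the stated inequalities hold. Since $A_s$ is also null, the left endpoint of a gap of either set is the total length of the gaps to its left. Therefore, $h_{t,s}$ takes each $G(t)$ affinely onto $G(s)$, and the remaining properties follow. ∎

Since this construction is not first-order, we need another description of $h_{t,s}$. Let $H(t,s)$ be the set of pairs $(x,x')\in A_t\times A_s$ such that
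$$\forall z\in A_t\ \exists z'\in A_s\quad |(z'-x')-(z-x)|\le|s-t|^{1/2}\,|z-x|.$$

**Proposition 4.3.** *With $I$ as above and $t\in I$, the set $H(t,s)$ is the graph of the restriction of $h_{t,s}$ to $A_t$, for all $s$ sufficiently near $t$.*

*Proof.* Let $\eta=|s-t|^{1/2}$. For $s$ near $t$, we have $e^{M|s-t|}-1\le\eta\le1$, and so the difference quotients of $h_{t,s}$ and $h_{s,t}$ are within $\eta$ of $1$. In particular, $H(t,s)$ contains the graph.

Conversely, suppose $(x,x')\in H(t,s)$ and $w=h_{s,t}(x')$ is different from $x$. Given $z\in A_t$, take $z'$ as in the definition of $H$, and put $z^+=h_{s,t}(z')\in A_t$. Then
$$|(z^+-w)-(z-x)|\le\eta|z'-x'|+\eta|z-x|\le3\eta|z-x|.$$
Define $z_0=x$, $z_{i+1}=z_i^+$, and $a_i=(z_i-x)/(w-x)$. Then $a_0=0$ and $|a_{i+1}-a_i-1|\le3\eta|a_i|$. By induction, $|a_i-i|\le c_i\eta$, where $c_i$ depends only on $i$.

By Corollary 3.2, there are positive integers $i$ and $j$, depending only on $t$, with $i/j\notin\operatorname{cl}Q(A_t)$. When $\eta$ is small enough, $a_j\neq0$ and $a_i/a_j$ is also outside $Q(A_t)$. This is impossible, since $a_i/a_j=(z_i-x)/(z_j-x)$. ∎

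Now, suppose $(Y_t)$ is a definable family with $Y_t\subseteq A_t$. We say that $t$ is *stable* if, for all $s$ sufficiently near $t$, the set $H(t,s)$ is the graph of a homeomorphism $A_t\to A_s$ taking $Y_t$ onto $Y_s$. This is a first-order condition, uniformly in any parameters used to define the two families.

**Theorem 4.4.** *The set of points which are not stable is nowhere dense.*

*Proof.* By Lemma 4.1, it suffices to find an interval of stable points in each interval $I$ as in Proposition 4.2. Call $(t,x)$, where $t\in I$ and $x\in A_t$, a *switch* if there are $s$ arbitrarily near $t$ for which exactly one of $x\in Y_t$ and $h_{t,s}(x)\in Y_s$ holds. The set of switches is definable, by Proposition 4.3.

Suppose its projection to $I$ has interior. By Lemma 3.1, there are an interval $J$ and a continuous definable function $x$ on $J$ such that each $(t,x(t))$ is a switch. Shrinking $J$, we can assume that $x(t)\in Y_t$ for all $t\in J$ or for none.

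Fix $t_0\in J$. Since $h_{s,t}$ tends uniformly to the identity as $s\to t$, the function $t\mapsto h_{t,t_0}(x(t))$ is continuous. Its values lie in the nowhere dense set $A_{t_0}$, and so it is constant. Thus, $h_{t,s}(x(t))=x(s)$ on $J$, and $(t,x(t))$ is not a switch after all.

Hence, there is a subinterval of $I$ with no switches. On it, membership of $h_{t,s}(x)$ in $Y_s$ is locally constant in $s$, and therefore constant, for every $t$ and $x\in A_t$. By Proposition 4.3, all points of this subinterval are stable. ∎

The assumption on $\exp$ is needed in Lemma 4.1. By [11], the real exponential field has a d-minimal expansion by a sequence $d_n\in(0,1)$ decreasing sufficiently fast to $0$. For $A_t=\{0,1\}\cup\{d_n^t\mid n\in\mathbb N\}$, we get $\kappa(t)=\infty$ for all $t$.

## 5. Uniform Bounds

In this section, we prove the main theorem. We first treat families of nowhere dense sets, by induction on the number of parameters.

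**Proposition 5.1.** *Suppose $\mathfrak R$ does not define $\exp$. If $Y_a\subseteq A_a\subseteq\mathbb R$ are definable families and each $A_a$ is compact and nowhere dense, then $d_{A_a}(Y_a)$ has a finite bound independent of $a$.*

*Proof.* Suppose $a$ ranges over a subset of $\mathbb R^n$. The case $n=0$ holds since $\mathfrak R$ is constructible on the line. Let $n>0$. Rescaling $A_a$ and adding two points cannot decrease the depth, and so we can assume $\{0,1\}\subseteq A_a\subseteq[0,1]$. Reparametrizing and adding trivial members, we can also assume that $a=(u,t)$ ranges over $(0,1)^{n-1}\times(0,1)$.

For each $u$, let $Z_u$ be the closure of the set consisting of $0$, $1$, and all $t$ which are not stable for $(A_{u,t},Y_{u,t})$. It is nowhere dense, by Theorem 4.4. On each gap of $Z_u$, the homeomorphism type of the pair $(A_{u,t},Y_{u,t})$ is locally constant, and hence constant. Thus, every type which occurs for this $u$ is represented by a point of the nowhere dense set
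$$T_u=(Z_u\cap(0,1))\cup\{\text{midpoints of the gaps of }Z_u\}.$$
Let
$$C_u=\operatorname{cl}\Bigl(T_u\cup\bigcup_{t\in T_u}A_{u,t}\Bigr),\qquad W_u=\{(t,x)\mid t\in T_u,\ x\in Y_{u,t}\}.$$
These are definable families, and $C_u$ is compact and nowhere dense, by Lemma 3.1(c). For $t\in T_u$, Lemma 2.1(a) applied to $x\mapsto(t,x)$ gives
$$d_{A_{u,t}}(Y_{u,t})\le d_{C_u\times C_u}(W_u).$$
The right side is bounded, by Corollary 3.2 and the induction hypothesis. ∎

**Theorem 5.2.** *Suppose $\mathfrak R$ is an expansion of the real field which is constructible on the line and does not define $\exp$. Then $\mathfrak R$ is constructible. Moreover, for every definable family of subsets of $\mathbb R^n$, there is an $N$ such that each member is a union of $N$ definable locally closed sets.*

*Proof.* We show, by induction on $n$, that the depth is bounded in every definable family $Y_a\subseteq C_a\times(0,1)^n$, where $(C_a)$ is a definable family of compact nowhere dense subsets of $\mathbb R$. The theorem then follows from the case $C_a=\{0\}$ and the proof of Lemma 2.1(b), since $(0,1)$ is semialgebraically homeomorphic to $\mathbb R$. The case $n=0$ is Proposition 5.1.

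For $n>0$, let $X_a=C_a\times(0,1)^{n-1}$. By the induction hypothesis, there is a $k$ such that every fiber $Y_{a,t}\subseteq X_a$ over the last coordinate has depth at most $k$.

Fix $a$. If $S\subseteq X_a\times(0,1)$ is definable, then $(\operatorname{cl}S)_t=\operatorname{cl}(S_t)$ for all $t$ outside a meager set. Indeed, this holds whenever $t$ is outside the boundary of $\{s\mid S_s\cap B\ne\emptyset\}$, for every rational open box $B$. Applying this $2k$ times, we see that the fiber of
$$F_a=\Phi_{Y_a}^k(X_a\times(0,1))$$
is $\Phi_{Y_{a,t}}^k(X_a)=\emptyset$, for all $t$ outside a meager set. Therefore, the closure $Z_a\subseteq[0,1]$ of the projection of $F_a$ is nowhere dense.

By Lemma 2.1(c), the depth of $Y_a$ is at most $k$ plus the depth of its trace on $X_a\times(Z_a\cap(0,1))$. After a permutation of coordinates, the latter space is contained in
$$(C_a\cup Z_a)^2\times(0,1)^{n-1}.$$
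Since $(Z_a)$ is a definable family, the depths of these traces are bounded, by Lemma 2.1(a), Corollary 3.2, and a second use of the induction hypothesis. ∎

Since a bound on the depth is expressed by a first-order sentence, we get:

**Corollary 5.3.** *Under the hypotheses of Theorem 5.2, every definable set in every structure elementarily equivalent to $\mathfrak R$ is a Boolean combination of definable open sets.*

## 6. A Generic Compact Set

We now construct a countable compact set whose points of large rank cannot be told apart locally by a fixed formula. The method is a variant of Steel's forcing with tagged trees [18].

A *condition* is a nonempty finite set $p\subseteq\mathbb N$ with the following data:

- a linear order $<$;
- a *tag* $\rho(a)\in\{0,1,2,\dots,\omega,\omega+1\}$, for each $a\in p$;
- a bijective numbering, by $0,\dots,|p|-2$, of the *cuts* between consecutive elements.

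For $a<b$, let $\nu(a,b)$ be the least number of a cut between $a$ and $b$.

Suppose $p\subseteq q$ are conditions whose orders, tags, and functions $\nu$ agree on $p$. Then the cuts of $q$ numbered less than $|p|-1$ divide $q$ into *$p$-blocks*, each containing exactly one element of $p$. We say that $q$ *extends* $p$ if, in each $p$-block, the element of $p$ has a strictly larger tag than all the others. This relation is transitive.

Consider formulas built with $\wedge$, $\neg$, and $\exists$ from $=$, $<$, and the relation
$$R(a,b,c,d)\iff a<b,\ c<d,\text{ and }\nu(a,b)<\nu(c,d).$$
The tags are not part of the language. For formulas with parameters in $p$, define $p\Vdash\varphi$ as follows. An atomic formula is forced if it holds in $p$, and a conjunction is forced if both parts are. Also, $p\Vdash\exists x\,\varphi(x)$ if $p\Vdash\varphi(b)$ for some $b\in p$, and $p\Vdash\neg\varphi$ if no extension of $p$ forces $\varphi$. Forcing is preserved by extensions and isomorphisms.

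Write $p\approx_m p'$ if $p$ and $p'$ differ only in their tags and $\min(\rho,m)=\min(\rho',m)$.

**Lemma 6.1.** *If $\varphi$ has at most $m$ nested negations and $p\approx_m p'$, then $p\Vdash\varphi$ if and only if $p'\Vdash\varphi$.*

*Proof.* We use induction on $\varphi$, in which only negation needs an argument. By symmetry, it suffices to show that if $p\approx_{m+1}p'$ and $q$ extends $p$, then $q\approx_m q'$ for some extension $q'$ of $p'$. Give the elements of $p$ their tags from $p'$, and each $b\in q\setminus p$ the tag $\min(\rho(b),m)$. Suppose such a $b$ is in the block of $a\in p$. If $\rho(a)\le m$, then neither tag has changed. Otherwise, $\rho'(a)>m\ge\rho'(b)$. Thus, $q'$ extends $p'$. ∎

If $a\in p$ and $j<\rho(a)$ is finite, then we can extend $p$ by placing a new element with tag $j$ next to $a$, separated from it by a cut numbered $|p|-1$. Also, every condition containing the parameters of $\varphi$ has an extension forcing $\varphi$ or $\neg\varphi$. Thus, starting from a single element with tag $\omega$, we can choose a chain of extensions $p_0,p_1,\dots$ with union $E$ such that

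1. for each $a\in E$ and finite $j<\rho(a)$, the above step is performed infinitely often, and
2. for each $\varphi$ with parameters in $E$, some $p_i$ forces $\varphi$ or $\neg\varphi$.

Let $\mathcal E=(E,<,R)$. By induction on formulas, $\varphi$ holds in $\mathcal E$ if and only if some $p_i$ forces it.

To embed $E$ in $\mathbb R$, let $\varepsilon_n=2^{-(n+2)!}$. The cuts numbered less than $n$ divide $E$ into blocks, and cut $n$ divides one of these into a left and a right part. Send $a\in E$ to the sum of those $\varepsilon_n$ for which $a$ is in this right part. Since $\sum_{i>n}\varepsilon_i\le\varepsilon_n/2$, this is an order embedding. Identifying $E$ with its image, we have
$$\tfrac12\varepsilon_{\nu(a,b)}\le b-a\le\tfrac32\varepsilon_{\nu(a,b)}\qquad(a<b).\tag{$*$}$$
In particular, the blocks form a base of clopen sets.

**Lemma 6.2.** *$E$ is compact. For each finite $j$, its $j$th Cantor–Bendixson derivative is the nonempty closed set $\{\rho\ge j\}$, in which the points with tag $j$ are dense.*

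*Proof.* Suppose $B_0\supseteq B_1\supseteq\cdots$, where $B_i$ is a $p_i$-block of $E$, and let $a_i$ be the element of $p_i$ in $B_i$. Then $a_{i+1}=a_i$ or $\rho(a_{i+1})<\rho(a_i)$. Hence, $a_i$ is eventually constant, and $\bigcap B_i\neq\emptyset$. Compactness follows by König's lemma.

Each $a\in E$ has a neighborhood in which all other points have smaller tags. By the first requirement on the chain, $a$ is a limit of points with tag $j$, for each finite $j<\rho(a)$. The remaining statements follow by induction on $j$. ∎

**Proposition 6.3.** *Every subset of $E^k$ definable in $\mathcal E$ is constructible.*

*Proof.* Since fibers of constructible sets are constructible, we can assume that the defining formula $\varphi(x_1,\dots,x_k)$ has no parameters. Suppose it has at most $m$ nested negations. Partition $E^k$ according to the equalities among the coordinates and the values $\min(\rho(x_l),m)$. By Lemma 6.2, this gives finitely many locally closed pieces. We show that $\varphi$ defines a relatively open subset of each.

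Suppose $\varphi(a)$ holds, and take $p$ in the chain forcing it. Let $b$ be a tuple in the same piece as $a$, with each $b_l$ in the $p$-block of $a_l$, and let $q$ be a later condition in the chain containing $b$. If $b_l\ne a_l$, then $\rho(b_l)<\rho(a_l)$, and so both tags are at least $m$. Raising the tags of all such $b_l$ to $\omega+1$ therefore gives a condition $q'\approx_m q$.

Let $p'\subseteq q'$ be obtained from $p$ by replacing each $a_l$ with $b_l$. All tags in $q$ are at most $\omega$, and at most one has been raised in each $p$-block. Thus, $q'$ extends $p'$. Also, the replacement identifies $p'$ with a condition which is $\approx_m p$. By Lemma 6.1, $p'\Vdash\varphi(b)$. Hence, $q'\Vdash\varphi(b)$, and a second application of the lemma gives $q\Vdash\varphi(b)$, as desired. ∎

## 7. Examples

It remains to pass from $\mathcal E$ to $(\mathbb R,+,\cdot,E)$. The use of widely separated scales for this purpose follows Friedman/Miller [11], Friedman/Kurdyka/Miller/Speissegger [10], and Hieronymi [12].

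Given $u,u'\in E^k$, list the distinct coordinates of the two tuples in increasing order. Keep those consecutive pairs $a<b$ for which $[a,b]$ lies between $u_l$ and $u_l'$, for some $l$. Their values $\nu(a,b)$ are distinct. Let $\delta_1,\dots,\delta_r$ be their lengths $b-a$, in order of increasing $\nu$. Then
$$u'=u+L\delta,$$
where the matrix $L$, with entries $0,\pm1$, records which pairs lie between $u_l$ and $u_l'$ and in which direction. We call $L$ the *pattern* of $(u,u')$. There are finitely many patterns for each $k$, and having a given pattern is definable in $\mathcal E$.

For a real polynomial $P(u,x)$ and a pattern $L$, write
$$P(u+L\delta,x)=\sum_\alpha P_{L,\alpha}(u,x)\,\delta^\alpha.$$

**Lemma 7.1.** *For every semialgebraic $X\subseteq\mathbb R^k\times\mathbb R^n$ and pattern $L$, there is a semialgebraic set $X^L$ such that (a) holds whenever $u^j\to u$ in $E^k$ and all $(u,u^j)$ have pattern $L$. For any such sequence, (b) also holds.*

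(a) *For each $x\in\mathbb R^n$ and all sufficiently large $j$, we have $(u^j,x)\in X$ if and only if $(u,x)\in X^L$.*

(b) *If $t^j\to t$ in $\mathbb R$ and each $t^j$ is a root of the nonzero polynomial $P(u^j,\cdot)$, then $t$ is a root of a nonzero polynomial $P_{L,\alpha}(u,\cdot)$.*

*Proof.* Along the sequence, each $\delta_i$ tends to $0$. By $(*)$ and $\varepsilon_{n+1}=\varepsilon_n^{n+3}$, we also have $\delta_{i+1}=o(\delta_i^N)$ for all $N$. Order the exponents by declaring $\alpha<\beta$ if $\alpha_i<\beta_i$ at the last index where they differ. Then $\alpha<\beta$ implies $\delta^\beta=o(\delta^\alpha)$.

Thus, the sign of $P(u^j,x)$ is eventually that of the first nonzero $P_{L,\alpha}(u,x)$, or $0$ if there is none. Substituting these signs in a quantifier-free description of $X$ defines $X^L$. For (b), take the first $\alpha$ such that $P_{L,\alpha}(u,\cdot)$ is not the zero polynomial, divide $P(u^j,t^j)=0$ by $\delta^\alpha$, and pass to the limit. ∎

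**Corollary 7.2.** *If $X\subseteq\mathbb R^k$ is semialgebraic, then $X\cap E^k$ is definable in $\mathcal E$.*

*Proof.* Each $u\in E^k$ lies in a product of blocks $V$ such that, for $u'\in V$, we have $u'\in X$ if and only if $u\in X^L$, where $L$ is the pattern of $(u,u')$. Otherwise, there would be a sequence of counterexamples with constant pattern converging to $u$. Blocks are compact convex subsets of the ordered set $E$, and hence definable in $\mathcal E$. Thus, $X\cap V$ is definable in $\mathcal E$, and finitely many such $V$ cover $E^k$. ∎

We will use the following property of the real field. For every semialgebraic $X\subseteq\mathbb R^m\times\mathbb R^n$, there are an integer $l$ and a semialgebraic $\Theta\subseteq\mathbb R^{ml}\times\mathbb R^n$ such that, for every finite $C\subseteq\mathbb R^m$ with $|C|\ge2$ and every $x\in\mathbb R^n$, some $v\in C^l$ satisfies:

- $x\in\Theta_v$, and
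- $\Theta_v$ is contained in or disjoint from $X_u$, for each $u\in C$.

This is the characterization of distality due to Chernikov and Simon [4, Theorem 21], together with the distality of o-minimal theories [17]. Decompositions of this kind go back to [3].

**Lemma 7.3.** *With $X$ and $\Theta$ as above, each $x\in\mathbb R^n$ lies in a set $\Theta^L_v$, with $v\in E^{ml}$, which is contained in or disjoint from $X_u$, for every $u\in E^m$.*

*Proof.* Write $E^m$ as an increasing union of finite sets $C_j$, and choose $v^j\in C_j^l$ for $x$ as above. Passing to a subsequence, we can assume that $v^j\to v$ with constant pattern $L$. By Lemma 7.1(a), $x\in\Theta_v^L$, and every $x'\in\Theta^L_v$ belongs to $\Theta_{v^j}$ for large $j$. Hence, $x$ and $x'$ belong to the same sets $X_u$. ∎

**Proposition 7.4.** *Every set definable in $(\mathbb R,+,\cdot,E)$ has the form $\bigcup_{u\in S}X_u$, where $X$ is semialgebraic and $S\subseteq E^m$ is definable in $\mathcal E$. In particular, every definable subset of $E^k$ is definable in $\mathcal E$.*

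*Proof.* The sets of this form include $E$ and the semialgebraic sets. They are closed under projections, permutations of coordinates, and products with $\mathbb R$. They are also closed under finite unions, since we can take the index sets to be nonempty and use their product.

By Lemma 7.3, the complement of $\bigcup_{u\in S}X_u$ is $\bigcup_L\bigcup_{v\in S_L}\Theta^L_v$, where
$$S_L=\{v\in E^{ml}\mid \Theta_v^L\cap X_u=\emptyset\text{ for all }u\in S\}.$$
The condition $\Theta^L_v\cap X_u=\emptyset$ is semialgebraic in $(u,v)$, and so $S_L$ is definable in $\mathcal E$, by Corollary 7.2. This proves the first statement, and the second follows from the same corollary. ∎

**Theorem 7.5.** *The structure $(\mathbb R,+,\cdot,E)$ is constructible, does not define $\exp$, and is not d-minimal.*

*Proof.* By Lemma 6.2, $E$ is a countable set which is not a finite union of discrete sets, and so the structure is not d-minimal. Every definable set is a countable union of semialgebraic sets. Since semialgebraic subsets of the graph of $\exp$ are finite, $\exp$ is not definable. By Theorem 5.2, it remains to show that each definable $Y\subseteq\mathbb R$ is constructible, and we can assume $Y\subseteq(0,1)$.

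By Proposition 7.4 and Lemma 7.3, each boundary point $t$ of $Y$ lies in a set $\Theta^L_v$, with $v\in E^k$, which is contained in or disjoint from $Y$. Then $t$ is not an interior point of $\Theta^L_v$. Hence, it is a root of a nonzero polynomial $P(v,\cdot)$, where $P$ belongs to the finite list used to describe the sets $\Theta^L$.

Let $\Gamma\subseteq E^k\times[0,1]$ be the closure of the set of all $(v,t)$ such that $t$ is a root of a nonzero $P(v,\cdot)$ from this list, and let $\pi\colon\Gamma\to[0,1]$ be the projection. Then $\Gamma$ is compact and definable, and $\pi(\Gamma)$ contains the boundary of $Y$. In particular, $Y\setminus\pi(\Gamma)$ is open.

By Lemma 7.1(b), $\Gamma$ is contained in a semialgebraic set with finite fibers over $\mathbb R^k$, and hence in a finite union of graphs $G_i$ of partial semialgebraic functions. Now,
$$\pi^{-1}(Y)\cap G_i=G_i\cap(S_i\times\mathbb R),$$
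where $S_i\subseteq E^k$ is the projection of the left side. Each $S_i$ is constructible, by Propositions 7.4 and 6.3, and so $\pi^{-1}(Y)$ is constructible. Since $\pi$ is a closed map, Lemma 2.1 shows that $Y\cap\pi(\Gamma)$ is constructible, and the result follows. ∎

Finally, the same set shows that Theorem 5.2 fails if the field is replaced by the order alone.

**Corollary 7.6.** *There is an expansion of $(\mathbb R,<)$ which is constructible on the line but not constructible.*

*Proof.* For $k\ge1$, let $Y_k\subseteq E$ consist of the points with tags $0,2,\dots,2k-2$. By Lemma 6.2, $Y_k$ is definable in $(\mathbb R,+,\cdot,E)$, and $\Phi_{Y_k}^i(\mathbb R)=\{\rho\ge2i-1\}$ for $1\le i\le k$. Thus, $Y_k$ has depth greater than $k$. Choose increasing homeomorphisms $f_k\colon\mathbb R\to(k,k+1)$, and let
$$W=\{(f_k(t),f_k(t+y))\mid k\ge1,\ t\in\mathbb R,\ y\in Y_k\}.$$
Each $Y_k$ is an inverse image of $W$ under a continuous map, and so $W$ is not constructible.

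The structure $(\mathbb R,<,W)$ is the ordered sum of $(-\infty,1)$, the points $k$, and the intervals $(k,k+1)$. By the Feferman–Vaught theorem, the trace of a definable subset of $\mathbb R$ on a summand is definable in that summand from the parameters lying in it. Each $(k,k+1)$ is isomorphic to a reduct of $(\mathbb R,+,\cdot,E)$ on which the translations act by automorphisms. Hence, the trace on it is constructible, and is empty or the whole interval when it contains no parameters. The trace on $(-\infty,1)$ is a finite union of points and intervals. Therefore, every definable subset of $\mathbb R$ is the union of an open set, a set of integers, and finitely many constructible sets. ∎
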